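\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{example}{\bf Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\loc}{{\rm loc}}
\newcommand{\mydiv}{{\rm div\,}}

\begin{document}

\title[Gaussian bounds for singular vector fields]{A short proof of Gaussian bounds for parabolic equations with singular non-zero divergence vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided Gaussian heat kernel bounds of Kinzebulatov and Sem\"{e}nov for divergence-form parabolic equations with singular time-inhomogeneous drift. The lower bound follows from the upper bound and one logarithmic energy estimate, without Nash's differential inequality and without chaining. We also obtain uniqueness for their whole class of drifts, and we correct the Kato norm in the original statement.
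\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the heat kernel $u(t,x;s,y)$ of the equation
\begin{equation}
\label{eq1}
(\partial_t-\nabla\cdot a\cdot\nabla+b\cdot\nabla)v=0\quad\text{on }\mathbb R_+\times\mathbb R^d,\quad d\geq3,
\end{equation}
where $\mathbb R_+=[0,\infty[$, the matrix $a=a(t,x)$ is measurable and symmetric,
\begin{equation}
\tag{$H_{\sigma,\xi}$}
\sigma I\leq a\leq\xi I,\qquad 0<\sigma\leq\xi<\infty,
\end{equation}
and both the vector field $b=b(t,x)$ and its divergence may be singular.

For $b=0$, two-sided Gaussian bounds on $u$ are due to Aronson \cite{Ar}. Fabes and Stroock \cite{FS} derived them from the ideas of Nash \cite{N}. Divergence-free drifts were treated by Osada \cite{O}, Sem\"{e}nov \cite{S} and Qian-Xi \cite{QX}, and drifts with singular divergence by Liskevich-Zhang \cite{LZ} and Kinzebulatov-Sem\"{e}nov \cite{KS1,KS2}. The last of these papers works in the following class.

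\begin{definition}
A vector field $b$, possibly distributional in $x$, belongs to $\mathbf M_\delta$ if, for a.e.\,$t$ and all $\psi\in C_c^\infty(\mathbb R^d)$,
\begin{equation}
\label{M}
|\langle b(t)\psi^2\rangle|\leq\delta\|\nabla\psi\|_2\|\psi\|_2+g(t)\|\psi\|_2^2,
\end{equation}
where $g\geq0$ and $\int_s^tg(\tau)d\tau\leq c_g\sqrt{t-s}$ for all $0\leq s<t$. It belongs to $\mathbf{MF}_\delta$ if it is locally integrable and \eqref{M} holds with $|b|$ in place of $b$.
\end{definition}

The main result of \cite{KS2} (Theorems 2.2 and 2.3 there) assumes that $\mydiv b$ has small Kato norm. It gives an upper Gaussian bound for $b\in\mathbf M_\delta$. It gives a lower bound and a H\"{o}lder continuous heat kernel when $b$ is the sum of a field in $\mathbf{MF}_\delta$ and a divergence-free field in $L^\infty{\rm BMO}^{-1}$. The upper bound is proved by Moser's iterations. The lower bound takes most of the work: it uses two regularized Nash $G$-functions, a Riccati-type inequality for each, an auxiliary operator, and chaining. The recent lower bound of Feng-Zhao \cite{FZ} for divergence-free drifts also rests on a Riccati inequality for $G$-functions, combined with the moving Gaussians of Norris \cite{No}.

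Our proof of the lower bound goes as follows. Let $\varepsilon=u(3,x;0,y)$ be the number to be estimated, and put
$$
w(\tau,\cdot)=\log\Big(1+\frac{u(\tau,\cdot;0,y)}{\varepsilon}\Big),\qquad 1\leq\tau\leq2.
$$
Then $0\leq w\leq L$ with $L\approx\log\frac1\varepsilon$. The function $w$ is of order $L$ near $y$. By the reproduction property, it is of order $1$ on average near $x$. Such a drop requires local Dirichlet energy at least $cL^2/(1+|x-y|)^2$ somewhere between $x$ and $y$. The equation, however, bounds the local energy of $w$ by $CL$. Hence $L\leq C(1+|x-y|^2)$, which is the full off-diagonal lower bound. Since every term of size $CL$ is acceptable, neither the drift nor its divergence needs a delicate estimate.

The logarithmic energy estimate goes back to Nash \cite{N} and Moser \cite{M}, and truncated logarithms to Kruzhkov \cite{Kr}. What we add is the truncation at the unknown value of the kernel and the way the estimate is closed. The remaining steps adapt known methods. For the upper bound we use exponential weights and a time-dependent Lebesgue exponent, following Gross \cite{G} and Davies \cite{D}; Carlen-Loss \cite{CL} applied this method to drifts. H\"{o}lder continuity comes from Nash's idea of overlapping kernels. Uniqueness comes from a mollified energy identity, in the spirit of \cite{CET}.

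One hypothesis of \cite{KS2} has to be corrected. There the Kato norm is computed with the heat kernel of $-\Delta$. We compute it with the heat kernel of $-\kappa\Delta$, where $\kappa$ depends on the structural constants. For time-independent $\mydiv b$ the two conditions are the same. For time-dependent $\mydiv b$ the statement with $\kappa=1$ is false, see Example \ref{ex}.

\subsection{Notations and auxiliary results}

All functions are real. We write $\langle f\rangle=\int_{\mathbb R^d}fdx$, $\langle f,h\rangle=\langle fh\rangle$, and
$$
V:=\mydiv b=V_+-V_-,\qquad k_c(t,x):=(4\pi ct)^{-\frac d2}e^{-\frac{|x|^2}{4ct}},
$$
where $V_\pm$ are the positive and negative parts of $V$. The Kato norm $\mu_\kappa(W)$ of a function $W\geq0$ is the larger of
$$
\sup_{t,x}\int_0^t\langle k_\kappa(t-\tau,x-\cdot)W(\tau)\rangle d\tau,\qquad
\sup_{s,x}\int_s^\infty\langle k_\kappa(\tau-s,x-\cdot)W(\tau)\rangle d\tau.
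$$
If $W$ does not depend on time, then $\mu_\kappa(W)=\kappa^{-1}\mu_1(W)$.

A constant is \emph{generic} if it depends only on $d,\sigma,\xi,\delta,c_g$. In Sections \ref{ub_sect} and \ref{lb_sect}, the letters $c,C$ denote positive generic constants. The rescaling
$$
a\mapsto a(s+\lambda^2t,\lambda x),\qquad b\mapsto\lambda b(s+\lambda^2t,\lambda x)
$$
preserves $\sigma,\xi,\delta,c_g$ and does not increase $\mu_\kappa(V_\pm)$.

We call coefficients \emph{smooth} if they are bounded together with all their derivatives. For smooth $a,b$ we use the classical theory \cite{F}. The kernel is positive, it satisfies the reproduction property, and $\langle u(t,x;s,\cdot)\rangle=1$. The kernel and its derivatives have Gaussian decay with non-generic constants, which justifies the integrations by parts below. Positivity and the decay of $x$-derivatives of order at most two persist if a bounded Lipschitz potential is added.

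Inequality \eqref{M} has a bilinear form:
\begin{equation}
\label{pol}
|\langle b(t)\phi\psi\rangle|\leq\delta\big(\|\nabla\phi\|_2\|\psi\|_2+\|\phi\|_2\|\nabla\psi\|_2\big)+g(t)\|\phi\|_2\|\psi\|_2.
\end{equation}
To see this, normalize $\|\phi\|_2=\|\psi\|_2=1$ and use $4\phi\psi=(\phi+\psi)^2-(\phi-\psi)^2$. By continuity, $\langle b(t)\phi\psi\rangle$ is defined, and \eqref{pol} holds, for all $\phi,\psi\in W^{1,2}$.

Finally, $\tilde b\in L^\infty{\rm BMO}^{-1}$ means that $\tilde b=\nabla B$, i.e.\,$\tilde b_k=\sum_i\nabla_iB_{ik}$, where $B$ is skew-symmetric and $\|B\|_*:={\rm ess\,sup}_t\|B(t)\|_{\rm BMO}<\infty$. We normalize $B(t)$ to have mean zero on the unit ball, so that $B\in L^2_{\loc}(\mathbb R_+\times\mathbb R^d)$. The Hardy space estimate $\|\psi\nabla_i\psi\|_{\mathcal H^1}\leq C(d)\|\nabla\psi\|_2\|\psi\|_2$ of \cite[Prop.\,3.2]{QX} and the $\mathcal H^1$-BMO duality show that
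\begin{equation}
\label{bmo}
\tilde b\in\mathbf M_{C_d\|B\|_*}\quad\text{with }g=0.
\end{equation}

\section{Main results}

The first two theorems are a priori estimates.

\begin{theorem}
\label{thm_ub}
There are generic constants $\kappa,\mu^*,c_3>0$ with the following property. If $a\in H_{\sigma,\xi}$ and $b\in\mathbf M_\delta$ are smooth and $\mu_\kappa(V_+)\leq\mu^*$, then
\begin{equation}
\label{ub}
u(t,x;s,y)\leq c_3k_\kappa(t-s,x-y),\qquad 0\leq s<t,\quad x,y\in\mathbb R^d.
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm_lb}
If, in addition, $\mu_\kappa(V_-)\leq\mu^*$, then for generic $c_1,c_2>0$
\begin{equation}
\label{lb}
u(t,x;s,y)\geq c_1k_{c_2}(t-s,x-y),\qquad 0\leq s<t,\quad x,y\in\mathbb R^d.
\end{equation}
\end{theorem}

Both theorems extend to coefficients with $a,b,V$ merely bounded. Indeed, the mollification of Section \ref{kernel_sect} preserves the hypotheses. For bounded coefficients, the solutions of the mollified equations converge and the kernel is continuous \cite{Ar}.

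We pass to singular coefficients. Assume that $a\in H_{\sigma,\xi}$ and
\begin{equation}
\label{h1}
b=\hat b+\nabla B,\qquad \hat b\in\mathbf{MF}_\delta\text{ with }g\in L^2(\mathbb R_+),\qquad\nabla B\in L^\infty{\rm BMO}^{-1}.
\end{equation}
Assume also that $V=\mydiv\hat b\in L^1_{\loc}$ and that, for a.e.\,$t$ and all $\psi\in W^{1,2}$,
\begin{equation}
\label{h2}
\langle V_\pm(t)\psi^2\rangle\leq\nu_\pm\|\nabla\psi\|_2^2+h_\pm(t)\|\psi\|_2^2,\qquad\nu_+<2\sigma,\quad 0\leq h_\pm\in L^1(\mathbb R_+).
\end{equation}

\begin{definition}
A \emph{weak solution} with initial value $f\in L^2$ at time $s$ is a function $v$ that lies in $L^\infty(s,T;L^2)\cap L^2(s,T;W^{1,2})$ for all $T$ and satisfies, for $\varphi\in C_c^\infty(\mathbb R^d)$ and a.e.\,$t>s$,
\begin{equation}
\label{weak}
\langle v(t),\varphi\rangle=\langle f,\varphi\rangle+\int_s^t\big(-\langle a\cdot\nabla v,\nabla\varphi\rangle+\langle bv,\nabla\varphi\rangle+\langle Vv,\varphi\rangle\big)d\tau.
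\end{equation}
Here $\langle bv,\nabla\varphi\rangle=\langle\hat bv,\nabla\varphi\rangle-\sum_{i,k}\langle B_{ik}\nabla_iv,\nabla_k\varphi\rangle$, in agreement with \eqref{pol}.
\end{definition}

\begin{definition}[cf.\,\cite{KS2}]
A \emph{regularization} of $(a,b)$ consists of bounded $C^\infty$ coefficients $a_{\epsilon'}\in H_{\sigma,\xi}$ and $b_\epsilon=\hat b_\epsilon+\nabla B_\epsilon$, with $B_\epsilon$ bounded and $\mydiv\hat b_\epsilon=V_{+,\epsilon}-V_{-,\epsilon}$, $V_{\pm,\epsilon}\geq0$, such that:

(i) $\hat b_\epsilon$ and $V_{\pm,\epsilon}$ obey \eqref{h1}, \eqref{h2} with the same $\delta,\nu_\pm$ and with no larger $\|g\|_{L^2}$, $\|h_\pm\|_{L^1}$ and Kato norms, and $\|B_\epsilon\|_*\leq C\|B\|_*$;

(ii) $a_{\epsilon'}\to a$ and $B_\epsilon\to B$ in $L^2_{\loc}$, while $\hat b_\epsilon\to\hat b$ and $V_{\pm,\epsilon}\to V_\pm$ in $L^1_{\loc}$.

Let $v_{\epsilon',\epsilon}$ solve the regularized equations with $v_{\epsilon',\epsilon}(s)=f$. An \emph{approximation solution} is a weak limit $v=\lim_{\epsilon\downarrow0}\lim_{\epsilon'\downarrow0}v_{\epsilon',\epsilon}$ in $L^2_{\loc}([s,\infty[,W^{1,2})$ such that $v(t)\to f$ in $L^2$ as $t\downarrow s$.
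\end{definition}

\begin{theorem}
\label{thm_main}
Assume \eqref{h1}, \eqref{h2} and $\mu_\kappa(V_\pm)\leq\mu^*$. Here and below, generic constants are computed with $\delta+2C_d\|B\|_*$ in place of $\delta$ and with $c_g=\|g\|_{L^2}$. Then \eqref{eq1} has a heat kernel $u(t,x;s,y)$, H\"{o}lder continuous in $(t,x)$, such that:

{\rm(a)} The bounds \eqref{ub} and \eqref{lb} hold.

{\rm(b)} For $f\in L^2$, the function $T^{t,s}f(x):=\langle u(t,x;s,\cdot)f\rangle$ is an approximation solution.

{\rm(c)} The operators $T^{t,s}$ form a bounded, strongly continuous Feller evolution family in $L^p$, $1\leq p<\infty$, and in the space $C_u$ of bounded uniformly continuous functions.

{\rm(d)} For every $f\in L^2$, the function $T^{t,s}f$ is the only weak solution and the only approximation solution.
\end{theorem}

\begin{remark}
With the Kato norm corrected, these statements contain Theorems 2.2 and 2.3 of \cite{KS2}, and they improve on them in two ways. Theorem \ref{thm_lb} holds in all of $\mathbf M_\delta$, without \eqref{h1}, \eqref{h2}. Assertion (d) was proved in \cite{KS2} only for $\hat b=0$ (following \cite{QX}), or for $a=I$, $B=0$ and $\hat b$ in a subclass of $\mathbf{MF}_\delta$ with small relative bound. Theorem 2.1 of \cite{KS2} is a separate well-posedness result, which we neither use nor reprove.
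\end{remark}

\section{Proof of Theorem \ref{thm_ub}}
\label{ub_sect}

As in \cite{KS2}, we first estimate the heat kernel $u_0$ of $-\nabla\cdot a\cdot\nabla+b\cdot\nabla+V_+$.

\begin{lemma}
\label{lem_u0}
There are generic $C_0\geq1$ and $\kappa>0$ such that
$$
u_0(t,x;s,y)\leq C_0k_\kappa(t-s,x-y)\,e^{-\frac{|x-y|^2}{4\kappa(t-s)}}.
$$
\end{lemma}

\begin{proof}
By scaling, it suffices to bound $u_0(1,x;0,y)$. Fix $\alpha\in\mathbb R^d$ and a non-zero $0\leq f\in C_c^\infty$. The positive function $v(t,x)=\int e^{\alpha\cdot(x-y)}u_0(t,x;0,y)f(y)dy$ solves
$$
\partial_tv=(\nabla-\alpha)\cdot a\cdot(\nabla-\alpha)v-b\cdot(\nabla-\alpha)v-V_+v.
$$
Define $\theta=\theta(t)$ by $t=6\int_\theta^1r(1-r)dr$, so that $\theta$ decreases from $1$ to $0$ on $[0,1]$. Put
$$
p=\frac1\theta,\qquad m=\theta(1-\theta),\qquad\psi=\frac{v^{p/2}}{\|v^{p/2}\|_2},\qquad Y=m\|\nabla\psi\|_2.
$$
Then $dt=-6m\,d\theta$. Differentiating and integrating by parts, we get for $0<t<1$
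\begin{align*}
\frac d{dt}\log\|v\|_p={}&\frac1{6m}\langle\psi^2\log\psi^2\rangle-\big\langle(2(1-\theta)\nabla\psi+\alpha\psi)\cdot a\cdot(2\theta\nabla\psi-\alpha\psi)\big\rangle\\
&+\alpha\cdot\langle b\psi^2\rangle+\langle(\theta V-V_+)\psi^2\rangle.
\end{align*}
The last term is non-positive. By the inequalities of Jensen and Sobolev,
$$
\langle\psi^2\log\psi^2\rangle\leq d\log\|\psi\|_{\frac{2d}{d-2}}\leq d\log(C\|\nabla\psi\|_2).
$$
Using $(H_{\sigma,\xi})$, \eqref{M} and $m\leq1$, and then maximizing over $Y>0$, we obtain
\begin{align*}
\frac d{dt}\log\|v\|_p&\leq\frac1m\Big(\frac d6\log\frac{CY}m-4\sigma Y^2+(2\xi+\delta)|\alpha|Y+\xi|\alpha|^2\Big)+|\alpha|g\\
&\leq\frac Cm\Big(1+|\alpha|^2+\log\frac1m\Big)+|\alpha|g.
\end{align*}
Since $dt/m=-6\,d\theta$ and $\int_0^1\log\frac1m\,d\theta=2$, integration over $]0,1[$ gives
$$
\|v(1)\|_\infty\leq e^{C_1(1+|\alpha|^2)}\|f\|_1
$$
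with generic $C_1$. Thus $u_0(1,x;0,y)\leq e^{C_1(1+|\alpha|^2)-\alpha\cdot(x-y)}$. Take $\alpha=(x-y)/2C_1$ and $\kappa=2C_1$.
\end{proof}

We remove the potential by the Duhamel series $u=\sum_{n\geq0}u_n$, where
$$
u_n(t,x;s,y)=\int\prod_{i=0}^nu_0(\tau_{i+1},z_{i+1};\tau_i,z_i)\prod_{i=1}^nV_+(\tau_i,z_i)\,dz_id\tau_i.
$$
Here $(\tau_0,z_0)=(s,y)$, $(\tau_{n+1},z_{n+1})=(t,x)$ and $\tau_0<\dots<\tau_{n+1}$. Apply Lemma \ref{lem_u0} to each factor $u_0$. By the Cauchy-Schwarz inequality,
$$
\sum_i\frac{|z_{i+1}-z_i|^2}{\tau_{i+1}-\tau_i}\geq\frac{|x-y|^2}{t-s},
$$
so the extra exponentials have product at most $e^{-|x-y|^2/4\kappa(t-s)}$.

One of the $n+1$ time steps has length at least $(t-s)/(n+1)$. Bound its factor $k_\kappa$ by $(4\pi\kappa(t-s)/(n+1))^{-d/2}$. This cuts the product into two chains, attached to $(s,y)$ and to $(t,x)$. Integrate each chain starting from its free end. Each of the $n$ integrations contributes at most $\mu_\kappa(V_+)$. Summing over the position of the long step, we get
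$$
u_n(t,x;s,y)\leq(n+1)^{1+\frac d2}C_0^{n+1}\mu_\kappa(V_+)^n\,k_\kappa(t-s,x-y).
$$
Hence \eqref{ub} holds with $c_3:=C_0\sum_n(n+1)^{1+\frac d2}2^{-n}$ and $\mu^*:=1/(2c_3)$. \qed

\section{Proof of Theorem \ref{thm_lb}}
\label{lb_sect}

By scaling, we may take $s=0$ and $t=3$. Fix $x,y$ and put, for $1\leq\tau\leq2$,
$$
v(\tau)=u(\tau,\cdot;0,y),\qquad p(\tau)=u(3,x;\tau,\cdot),\qquad\gamma_z=k_\kappa(2,\cdot-z).
$$
By \eqref{ub}, $v\leq C\gamma_y\leq M$ with generic $M$, and $p\leq C\gamma_x$. Also $\langle p\rangle=1$, so
$$
\varepsilon:=u(3,x;0,y)=\langle p(\tau)v(\tau)\rangle\in\,]0,M].
$$
Set
$$
w=\log\Big(1+\frac v\varepsilon\Big),\qquad L=\log\Big(1+\frac M\varepsilon\Big)\geq\log2.
$$
Then $0\leq w\leq L$, and the concavity of the logarithm gives
\begin{equation}
\label{conc}
\frac LMv\leq w\leq\frac v\varepsilon.
\end{equation}

\medskip

\textit{Step 1: the energy estimate.} Let $N_z(\tau)=\langle\gamma_z|\nabla w|^2\rangle$. We claim that
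\begin{equation}
\label{en}
\int_1^2N_z\,d\tau\leq CL\qquad\text{for every }z\in\mathbb R^d.
\end{equation}
Write $\gamma=\gamma_z$ and $N=N_z$. By \eqref{eq1},
$$
\nabla w\cdot a\cdot\nabla w=\partial_\tau w-\nabla\cdot a\cdot\nabla w+b\cdot\nabla w.
$$
Multiplying by $\gamma$ and integrating by parts, we have
$$
\sigma N\leq\frac d{d\tau}\langle\gamma w\rangle+\langle\nabla\gamma\cdot a\cdot\nabla w\rangle-\langle b\cdot\nabla\gamma,w\rangle-\langle V\gamma w\rangle.
$$
The second term on the right is at most $C\sqrt N$, and the fourth is at most $L\langle V_-\gamma\rangle$. For the third, apply \eqref{pol} to $\phi=2\nabla_k\sqrt\gamma$ and $\psi=\sqrt\gamma\,w$, for each $k$. We have $\|\phi\|_{W^{1,2}}\leq C$, $\|\psi\|_2\leq L$ and $\|\nabla\psi\|_2\leq\sqrt N+CL$. So this term is at most $C(\sqrt N+L+gL)$. Absorbing $\sqrt N$, we arrive at
$$
\frac\sigma2N\leq\frac d{d\tau}\langle\gamma w\rangle+CL\big(1+g+\langle V_-\gamma\rangle\big).
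$$
Integrate over $[1,2]$. We have $0\leq\langle\gamma w\rangle\leq L$ and $\int_1^2g\leq c_g$. Since $\gamma\leq Ck_\kappa(4-\tau,\cdot-z)$, we also have $\int_1^2\langle V_-\gamma\rangle d\tau\leq C\mu^*$. This proves \eqref{en}.

\medskip

\textit{Step 2: comparing the two ends.} Let $G(z)=\int_1^2\langle\gamma_zw\rangle d\tau$. Then $\nabla G(z)=\int_1^2\langle\gamma_z\nabla w\rangle d\tau$, so \eqref{en} gives
$$
|\nabla G|\leq C\sqrt L.
$$

At the point $x$, \eqref{conc} gives $\langle pw\rangle\leq\langle pv\rangle/\varepsilon=1$. By $\langle p\rangle=1$, $p\leq C\gamma_x$ and the Poincar\'{e} inequality for the Gaussian measure,
$$
\langle\gamma_xw\rangle-\langle pw\rangle\leq C\big\langle\gamma_x|w-\langle\gamma_xw\rangle|\big\rangle\leq C\sqrt{N_x}.
$$
Hence, by \eqref{en},
$$
G(x)\leq1+C\sqrt L\leq C\sqrt L.
$$

At the point $y$, the equation and \eqref{ub} give
$$
\langle v(\tau)\rangle=1+\int_0^\tau\langle V(r)u(r,\cdot;0,y)\rangle dr\geq1-c_3\mu^*=\frac12.
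$$
As $v\leq C\gamma_y$, a ball of generic radius about $y$ carries mass at least $\frac14$. So $\langle\gamma_yv\rangle\geq c$, and \eqref{conc} yields
$$
G(y)\geq cL.
$$

Together these three estimates give $cL\leq C(1+|x-y|)\sqrt L$, that is, $L\leq C(1+|x-y|^2)$. Therefore
$$
u(3,x;0,y)=\varepsilon\geq Me^{-L}\geq Me^{-C(1+|x-y|^2)},
$$
which is \eqref{lb}. \qed

\section{Proof of Theorem \ref{thm_main}}

\subsection{A priori H\"{o}lder continuity}

\begin{lemma}
\label{lem_holder}
Under the assumptions of Theorem \ref{thm_lb}, there are generic $C$ and $\beta\in\,]0,1[$ such that, for bounded $f$ and $s<t\leq t'$,
\begin{equation}
\label{holder}
|T^{t',s}f(x')-T^{t,s}f(x)|\leq C\Big(\frac{|x-x'|+\sqrt{t'-t}}{\sqrt{t-s}}\Big)^\beta\min\big\{\|f\|_\infty,(t-s)^{-\frac d2}\|f\|_1\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=0$, $f\in C_c^\infty$ and $v(t)=T^{t,0}f$. Denote the spatial H\"{o}lder seminorm by $[\,\cdot\,]_\beta$. Since the coefficients are smooth, $A:=\sup_{0<t\leq T}t^{\beta/2}[v(t)]_\beta$ is finite.

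Let $r=|x-x'|$ and suppose that $r^2\leq t/2$. By \eqref{lb}, the probability densities $p=u(t,x;t-r^2,\cdot)$ and $p'=u(t,x';t-r^2,\cdot)$ both dominate $\eta\pi$. Here $\pi$ is the uniform density on $B(x,r)$ and $\eta\in\,]0,\frac12]$ is generic. Write $p=\eta\pi+(1-\eta)q$ and $p'=\eta\pi+(1-\eta)q'$. Then $q\leq2p$ and $q'\leq2p'$ are probability densities. By \eqref{ub}, $\iint q(z)q'(z')|z-z'|dzdz'\leq C_1r$ with generic $C_1$. The common part $\eta\pi$ cancels, so Jensen's inequality gives
$$
|v(t,x)-v(t,x')|\leq(1-\eta)(C_1r)^\beta[v(t-r^2)]_\beta\leq(1-\eta)(\sqrt2C_1)^\beta A\,r^\beta t^{-\beta/2}.
$$
Fix $\beta$ so small that $\vartheta:=(1-\eta)(\sqrt2C_1)^\beta<1$. If instead $r^2>t/2$, the left side is at most $2\|f\|_\infty\leq3\|f\|_\infty r^\beta t^{-\beta/2}$. Thus $A\leq\max\{\vartheta A,3\|f\|_\infty\}$, and so $A\leq3\|f\|_\infty$.

For $t'>t$, by \eqref{ub},
$$
|v(t',x')-v(t,x)|\leq[v(t)]_\beta\big\langle u(t',x';t,\cdot)|\cdot-x|^\beta\big\rangle\leq C[v(t)]_\beta\big(|x-x'|+\sqrt{t'-t}\big)^\beta.
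$$
This proves the estimate with $\|f\|_\infty$, and dominated convergence extends it to all bounded $f$. For the estimate with $\|f\|_1$, restart at time $t/2$ and use \eqref{ub}.
\end{proof}

\subsection{Uniqueness and stability}

\begin{lemma}
\label{lem_energy}
Assume \eqref{h1}, \eqref{h2}. Every weak solution has a representative in $C([s,\infty[,L^2)$ with $v(s)=f$, and
\begin{equation}
\label{energy}
\|v(t)\|_2^2+(2\sigma-\nu_+)\int_s^t\|\nabla v\|_2^2d\tau\leq e^{\|h_+\|_{L^1}}\|f\|_2^2.
\end{equation}
In particular, there is at most one weak solution.
\end{lemma}

\begin{proof}
By \eqref{bmo}, $b$ satisfies \eqref{pol} with $g\in L^2$ and a larger $\delta$. By \eqref{pol} and \eqref{h2}, the integrand in \eqref{weak} is bounded by $\|\varphi\|_{W^{2,2}}$ times a locally integrable function of $\tau$. So $v$ has a representative that is absolutely continuous in $W^{-2,2}$ and weakly continuous in $L^2$, with $v(s)=f$.

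Put $v_\epsilon=e^{\epsilon\Delta}v$. Then $\langle v,v_\epsilon\rangle=\|e^{\epsilon\Delta/2}v\|_2^2$ is absolutely continuous, with derivative $2\langle\partial_\tau v,v_\epsilon\rangle$. The identity $\langle b\phi,\nabla\phi\rangle=-\frac12\langle V\phi^2\rangle$ extends by density to $\phi\in W^{2,2}$. Hence
$$
\frac12\frac d{d\tau}\langle v,v_\epsilon\rangle=-\langle a\cdot\nabla v,\nabla v_\epsilon\rangle+\langle Vv,v_\epsilon\rangle-\frac12\langle Vv_\epsilon^2\rangle+R_\epsilon,\qquad R_\epsilon:=\langle b(v-v_\epsilon),\nabla v_\epsilon\rangle.
$$
By Plancherel's theorem, $\|\nabla^2v_\epsilon\|_2\leq\epsilon^{-1/2}\|\nabla v\|_2$. For the same reason, $\epsilon^{-1/2}\|v-v_\epsilon\|_2$ is at most $\|\nabla v\|_2$ and tends to $0$ for a.e.\,$\tau$. By \eqref{pol},
$$
|R_\epsilon|\leq C\Big(\|\nabla(v-v_\epsilon)\|_2+\epsilon^{-1/2}\|v-v_\epsilon\|_2+g\|v-v_\epsilon\|_2\Big)\|\nabla v\|_2.
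$$
So $R_\epsilon\to0$ for a.e.\,$\tau$, with the locally integrable majorant $C(\|\nabla v\|_2^2+g\|v\|_2\|\nabla v\|_2)$. The terms containing $V$ converge by \eqref{h2} and dominated convergence. We obtain, for all $t$,
$$
\|v(t)\|_2^2+2\int_s^t\langle a\cdot\nabla v,\nabla v\rangle d\tau=\|f\|_2^2+\int_s^t\langle Vv^2\rangle d\tau.
$$
Thus $\|v(t)\|_2$ is continuous, and so $v$ is strongly continuous. Now \eqref{h2} and Gronwall's lemma give \eqref{energy}.
\end{proof}

\begin{lemma}
\label{lem_stab}
Let $(a_n,b_n)$ and $(a,b)$ satisfy $(H_{\sigma,\xi})$, \eqref{h1}, \eqref{h2} with common $\delta,\nu_\pm$ and common bounds on $\|g\|_{L^2}$, $\|h_\pm\|_{L^1}$. Suppose that $a_n\to a$, $B_n\to B$ in $L^2_{\loc}$ and $\hat b_n\to\hat b$, $V_n\to V$ in $L^1_{\loc}$. Let $v_n$ be weak solutions for $(a_n,b_n)$ with initial value $f$.

Then $(a,b)$ has a weak solution $v$ with initial value $f$. Moreover, $v_n\to v$ weakly in $L^2(s,T;W^{1,2})$ for every $T$, and $v_n(t)\to v(t)$ weakly in $L^2$ for every $t$.
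\end{lemma}

\begin{proof}
By \eqref{energy}, a subsequence converges weakly to some $v$ in the energy class. We pass to the limit in \eqref{weak}. The terms with $a_n$ and $B_n$ are immediate.

Let $W_n\to W$ stand for $V_n\to V$ or for a component of $\hat b_n\to\hat b$, and put $W^m=W\mathbf 1_{|W|\leq m}$. For $\phi\in C_c^\infty(\mathbb R^d)$,
$$
\Big|\int_s^t\langle(W_n-W^m)v_n\phi\rangle d\tau\Big|^2\leq\int_s^t\langle(|W_n|+|W|)v_n^2\rangle d\tau\int_s^t\langle|W_n-W^m|\phi^2\rangle d\tau.
$$
The first factor is bounded by \eqref{h1}, \eqref{h2} and \eqref{energy}. The second is small when $n$ and $m$ are large. The same estimate applies to $(W-W^m)v\phi$. For the bounded function $W^m$, weak convergence suffices.

So the right side of \eqref{weak} converges for each $t$. Consequently $v$ is a weak solution and $v_n(t)\to v(t)$ weakly. By Lemma \ref{lem_energy}, the whole sequence converges.
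\end{proof}

\subsection{The heat kernel}
\label{kernel_sect}

Let $E_\epsilon$ be convolution with a smooth probability density supported in $]-\epsilon,0[\,\times B(0,\epsilon)$. Let $B^\epsilon$ be $B$ with its entries truncated at $\pm1/\epsilon$. This matrix is skew-symmetric, and $\|B^\epsilon\|_*\leq2\|B\|_*$. Put
$$
a_\epsilon=E_\epsilon a,\qquad\hat b_\epsilon=E_\epsilon\hat b,\qquad V_{\pm,\epsilon}=E_\epsilon V_\pm,\qquad B_\epsilon=E_\epsilon B^\epsilon.
$$
Testing \eqref{h1} and \eqref{h2} with a bump function shows that the integrals of $|\hat b|+|V|$ over unit cylinders are uniformly bounded. Hence these coefficients are smooth in our sense. All our hypotheses are convex, and they are preserved by spatial and forward time translations, provided $g$ and $h_\pm$ are translated too. So we have a regularization, and Theorems \ref{thm_ub}, \ref{thm_lb} and Lemma \ref{lem_holder} apply to it uniformly in $\epsilon$.

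By Lemmas \ref{lem_energy} and \ref{lem_stab}, each $f\in L^2$ has exactly one weak solution. Denote it by $T^{t,s}f$. For an arbitrary regularization, apply Lemma \ref{lem_stab} first as $\epsilon'\downarrow0$ and then as $\epsilon\downarrow0$. The iterated limit exists and equals $T^{t,s}f$. This will prove (b) and (d) once we identify the kernel of $T^{t,s}$.

Let $T_n^{t,s}$ correspond to $(a_{1/n},b_{1/n})$, and let $f\in C_c$. The functions $T_n^{t,s}f$ converge weakly and are equicontinuous by \eqref{holder}. Hence they converge pointwise to the continuous version of $T^{t,s}f$, which also satisfies \eqref{holder}. The functional $f\mapsto T^{t,s}f(x)$ therefore has a density lying between the Gaussians in \eqref{ub} and \eqref{lb}. This density has integral $1$, because the tails are uniformly small. For a standard approximate identity $\rho_j\in C_c^\infty$, define
$$
u(t,x;s,y):=\limsup_{j\to\infty}T^{t,s}[\rho_j(\cdot-y)](x).
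$$
This is a Borel function, and it equals the density at its Lebesgue points $y$. It satisfies \eqref{ub} and \eqref{lb} everywhere. It is H\"{o}lder continuous in $(t,x)$, by \eqref{holder} with $\|\rho_j\|_1=1$. The representation $T^{t,s}f(x)=\langle u(t,x;s,\cdot)f\rangle$ extends to $L^2$ by density. This proves (a), (b) and (d).

It remains to prove (c). Let $X=L^p$ or $C_u$. The operators $T^{t,s}$ are positive and preserve constants. By \eqref{ub} and \eqref{holder}, they map $X$ into $X$ with norm at most $c_3$, and they preserve vanishing at infinity. The identity $T^{t,r}T^{r,s}=T^{t,s}$ holds in $L^2$ by uniqueness, and in $X$ by approximation. Further,
$$
\|T^{t,s}f-f\|_X\leq c_3\int k_\kappa(t-s,z)\|f(\cdot+z)-f\|_Xdz\to0\qquad\text{as }t-s\to0.
$$
Since $T^{t,s}-T^{t,r}=T^{t,r}(T^{r,s}-1)$, this gives strong continuity in $s$, uniformly in $t$. Continuity in $t>s$ follows from \eqref{holder}: directly in $C_u$, and in $L^p$ by dominated convergence for $f\in C_c$ and then by density. \qed

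\section{Further discussion and examples}

Kato conditions involving Gaussians other than $k_1$ are familiar in the theory of time-dependent potentials, cf.\,\cite{Z,LVV}. The following example, which is not used in the proofs above, shows that $\mu_\kappa$ cannot be replaced by $\mu_1$.

\begin{example}
\label{ex}
Let $a=2I$. Fix $\phi\in C_c^\infty(B(0,1))$ with $0\leq\phi\leq1$ and $\phi=1$ on $B(0,\frac12)$. Put $F=\nabla\Delta^{-1}\phi\in L^d\cap L^\infty$. For large $R$, let $\ell=e^{(R-2)^2/4}$, and choose $\chi\in C_c^\infty(]e^{-\ell},1[)$ with $0\leq\chi\leq1$ and $\int\chi(t)\frac{dt}t\geq\frac\ell2$. Set
$$
b(t,x)=\frac{\chi(t)}{R\sqrt t}F\Big(\frac x{\sqrt t}-Re_1\Big),\qquad\text{so that}\qquad V(t,x)=\frac{\chi(t)}{Rt}\phi\Big(\frac x{\sqrt t}-Re_1\Big)\geq0.
$$
Then $b$ is smooth and $\|b(t)\|_d+\|V(t)\|_{d/2}\leq C/R$. By Sobolev's inequality, \eqref{h1} and \eqref{h2} hold with $B=0$, $g=h_\pm=0$ and $\delta,\nu_\pm\leq C/R$.

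\textit{The norm $\mu_1(V)$ is small.} In the first Kato integral, use $V(\tau)\leq1/(R\tau)$ for $\tau>t/2$, and $\|V(\tau)\|_1\leq C\tau^{d/2-1}/R$ for $\tau<t/2$. This gives the bound $C/R$.

In the second Kato integral, the range $\tau<2s$ contributes at most $C/R$. For $\tau>2s$ we have $k_1(\tau-s,\cdot)\leq Ck_1(\tau,\cdot)$. The times with $1\leq|x|/\sqrt\tau\leq2R$ contribute at most $C(\log R)/R$. At all other times, $x$ is at distance at least $(R-2)\sqrt\tau$ from the support of $V(\tau)$. There the integrand is at most $C\chi(\tau)/(R\ell\tau)$, which contributes at most $C/R$. Hence $\mu_1(V)\leq C(\log R)/R\to0$.

\textit{The upper bound fails.} The function $v(t)=u(t,\cdot;0,0)$ solves
$$
\partial_tv=2\Delta v-\mydiv(bv)+Vv.
$$
Since $V\geq0$, it dominates the density of the diffusion $X_t=\int_0^tb(\tau,X_\tau)d\tau+2\mathcal W_t$, where $\mathcal W$ is a standard Brownian motion. For large $R$ we have $|X_t-2\mathcal W_t|\leq\sqrt t/4$. So $X_t$ lies in $B(R\sqrt t\,e_1,\sqrt t/2)$ with probability at least $ce^{-(R+1)^2/8}$. Consequently,
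$$
\langle v(1)\rangle\geq\int_0^1\langle Vv\rangle dt\geq\frac cR\,e^{\frac{(R-2)^2}4-\frac{(R+1)^2}8}\to\infty\qquad\text{as }R\to\infty.
$$
An upper bound $u\leq c_3k_{c_4}$ with constants independent of $R$ would give $\langle v(1)\rangle\leq c_3$.

Allowing the constants to depend on $\mu_1(V)$ does not help. Adding to $b$ a multiple of $\chi_0(t)F(x)$, with $0\leq\chi_0\in C_c^\infty(]2,3[)$, we can give $\mu_1(V)$ any prescribed small value without changing $v(1)$.
\end{example}

\end{document}
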